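\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\mesh}{\mathcal{Q}}
\newcommand{\nerve}{\mathcal{N}}
\newcommand{\coh}{\mathrm{H}}
\newcommand{\bv}[1]{\mathbf{#1}}
\newcommand{\bd}{\boldsymbol{\delta}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\grad}{\mathbf{grad}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\opt}{opt}

\title{Local construction of exact refinements for the\\ hierarchical B-spline de Rham complex}
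\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hierarchical B-splines provide locally refinable discretizations of the de Rham complex, but an
unsuitable refinement creates spurious harmonic fields. In two dimensions, Cabanas, Shepherd,
Toshniwal and V\'azquez remove these fields by refining L-chains recursively, and the only known bound
on the recursion is the refinement of a whole level. We show that exactness can always be restored
locally. A pinwheel-shaped refinement removes a defect and never creates another one. The resulting
algorithm needs no recursion and preserves admissibility. It accepts arbitrary unions of supports of
$0$-form or volume-form B-splines. Under dyadic refinement of an exact mesh it stays within $O(p)$
elements of the marked functions on each level, where $p$ is the degree, and an adaptive loop creates
$O(p^2)$ elements per marked function, which is the optimal order. For two levels we prove that finding
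the smallest exact refinement is NP-hard, and that it can be approximated within any factor
$1+\varepsilon$ in linear time. Finally, we prove that locality fails in every dimension $n\ge3$: on an
exact mesh, one marked function can force arbitrarily many further refinements.
\end{abstract}

\section{Introduction}

Finite element exterior calculus \cite{Arnold2006} ties the stability of mixed methods for
electromagnetism and incompressible flow to a structural requirement: the discrete spaces must form a
subcomplex of the de Rham complex with the correct cohomology. In isogeometric analysis
\cite{Hughes2005}, tensor-product splines meet this requirement \cite{Buffa2011}. Hierarchical B-splines
\cite{Vuong2011} and their truncated variant \cite{Giannelli2012} add local refinement, but Evans et
al.\ \cite{Evans2020} found that the resulting complex need not be exact. They gave a topological
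characterization of exactness and local sufficient conditions in two dimensions. Shepherd and Toshniwal
\cite{Shepherd2024} gave local sufficient conditions in any dimension.

Two ways of enforcing exactness in an adaptive loop are known. The first restricts all refinement to a
fixed lattice of macro-elements \cite{Dijkstra2026}, and has recently been extended to BGG complexes
\cite{CabanasBGG}. It works in any dimension, but only for meshes built on that lattice, and it enlarges
a marked region whether or not the region is defective. The second, due to Cabanas, Shepherd, Toshniwal
and V\'azquez \cite{Cabanas2025}, allows arbitrary unions of supports of $0$-form B-splines in two
dimensions, and repairs them afterwards. Their main theorem states that joining each \emph{problematic
pair} of refined B-splines by an L-chain produces a mesh without such pairs, hence an exact complex. An
L-chain may create new problematic pairs, so the procedure is recursive. It terminates because, at worst,
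the whole level is refined. No bound on its cost is given, and it is not evident that a cheap repair
exists at all.

The first contribution of this paper is a repair that does not propagate. New defects can arise only at
the convex corners of an added region, and a pinwheel is a shape whose convex corners can all be placed
in parts of the mesh that are already refined. Theorem~\ref{thm:main}, our main result, recovers the
conclusion of \cite{Cabanas2025} for arbitrary nested knot vectors, without recursion. For dyadic levels
it adds that the refinement stays within $O(p)$ elements of the marked functions, and that an adaptive
loop satisfies
\[
  \#\mesh-\#\mesh_0\le Cp^2\,\#\{\text{marked functions}\}
\]
with an absolute constant $C$. The theorem also allows refinement by supports of volume forms, as asked
in the conclusions of \cite{Cabanas2025}.

The second contribution concerns how little refinement is possible. On one level, with simple knots, our
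algorithm refines at most $33(p+1)^2$ elements per spurious field, and $\lfloor p/2\rfloor^2$ can be
necessary. For two-level meshes, computing the minimum is NP-hard for every $p\ge2$, but pinwheels give a
linear-time approximation within any factor $1+\varepsilon$.

The third contribution is that locality is special to the plane. The authors of \cite{Cabanas2025}
expected repair algorithms to become impractical in higher dimensions. We prove an obstruction that
applies to every algorithm. For all $n\ge3$ and $p\ge2$ there are arbitrarily large exact dyadic meshes
on which one marked function forces the refinement of a fixed fraction of all elements. For some
non-dyadic subdivisions, the forced refinement is unbounded even if any two touching refined B-splines of
the input are joined by a shortest chain.

Sections~\ref{sec:prelim} and~\ref{sec:splines} fix the notation. Section~\ref{sec:exact} locates the
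defects of a mesh and introduces pinwheels, and Section~\ref{sec:alg} contains the algorithms and the
main theorem. Minimal refinements are treated in Section~\ref{sec:min} and higher dimensions in
Section~\ref{sec:high}. Section~\ref{sec:concl} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

Let $\Omega=[0,1]^n$. We work with the de Rham complex of forms with vanishing trace, which for $n=2$
reads
\[
  H^1_0(\Omega)\xrightarrow{\ \grad\ }\bv H_0(\curl;\Omega)\xrightarrow{\ \curl\ }L^2(\Omega).
\]
For a subcomplex $\VV=(\VV^0,\dots,\VV^n)$, we write $\coh^j(\VV)$ for its cohomology after $\VV^n$ has
been replaced by its subspace of zero mean. The complex is \emph{exact} if all these spaces vanish, and
non-zero classes correspond to spurious harmonic fields. Since the gradient is injective,
$\coh^0(\VV)=0$. If $\VV\subseteq\VV'$ and $\VV^n$ contains a form of non-zero mean, the replacement does
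not change $\VV'/\VV$, so the long exact cohomology sequence of the pair is available.

\section{Spline spaces}\label{sec:splines}

The spaces are those of \cite{Cabanas2025,Evans2020}. We use freely the positivity, partition of unity
and local linear independence of B-splines \cite{deBoor2001}.

\subsection{Univariate B-splines}

Let $p\ge1$ and consider knots
\[
  0=\xi_0=\dots=\xi_p<\xi_{p+1}\le\dots\le\xi_{M+1}<\xi_{M+2}=\dots=\xi_{M+p+2}=1,
\]
with interior multiplicities at most $p$. Let $B^0_i$, $0\le i\le M+1$, be the B-splines of degree $p$,
with supports $(\xi_i,\xi_{i+p+1})$. Let $B^1_i$, $1\le i\le M+1$, be those of degree $p-1$, scaled to
unit integral. Then
\begin{equation}\label{eq:der}
  \Big(\sum_i\lambda_iB^0_i\Big)'=\sum_i(\lambda_i-\lambda_{i-1})B^1_i,\qquad
  \supp B^1_i=(\xi_i,\xi_{i+p})=\supp B^0_{i-1}\cap\supp B^0_i .
\end{equation}
We call $B^0_0$ and $B^0_{M+1}$ \emph{boundary} B-splines. The first knot span is the support of both
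$B^0_0$ and $B^1_1$, and the situation at the other end is symmetric.

\subsection{Tensor-product B-splines}

For each level $\ell\ge0$ and each direction we fix a degree and a knot vector, such that the spline
spaces increase with $\ell$. The closed cells of the grid $\mesh_\ell$ are the \emph{elements} of level
$\ell$. Two sets \emph{overlap} if their interiors meet. A \emph{$j$-form B-spline} is a product of $n$
univariate B-splines, $j$ of which are of type $B^1$; for $j=n$ we speak of volume forms. It is a
boundary B-spline if one of its factors is, and \emph{interior} otherwise. The interior $j$-form
B-splines of level $\ell$ span $\BB^j_\ell$, and the complex $\BB_\ell$ is exact
\cite{Buffa2011,Evans2020}.

If $D$ is a union of elements of level $\ell$, the interior B-splines supported in $D$ span a subcomplex
$\BB_\ell(D)$. By local linear independence, it consists of the forms in $\BB_\ell$ that vanish outside
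$D$.

\subsection{Hierarchical B-splines}

A hierarchical mesh $\mesh$ is given by domains
$\Omega=\Omega_0\supseteq\dots\supseteq\Omega_L$, where $\Omega_{\ell+1}$ is a union of elements of level
$\ell$, and $\Omega_\ell=\emptyset$ for $\ell>L$. It consists of the \emph{active} elements: those of
level $\ell$ that lie in $\Omega_\ell$ but not in $\Omega_{\ell+1}$. A \emph{refinement} of $\mesh$ is a
mesh with $\Omega^*_\ell\supseteq\Omega_\ell$ for all $\ell$. The hierarchical and the truncated
hierarchical bases span the same complexes,
\[
  \HH_\ell=\BB_0+\BB_1(\Omega_1)+\dots+\BB_\ell(\Omega_\ell),
\]
and we call the mesh exact if $\HH_L$ is exact.

We refine by \emph{blocks}. These are either the closed supports of the interior $0$-form B-splines, or
the closed supports of the volume-form B-splines. One of the two choices is fixed throughout.

\begin{assum}\label{ass:blocks}
Each $\Omega_{\ell+1}$ is a union of blocks of level $\ell$.
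\end{assum}

The first choice gives the assumption of \cite{Cabanas2025}. The second is weaker, since the closed
support of a $0$-form is a union of closed supports of volume forms.

A block of a given level is a product $R_{\bv t}=I_{t_1}\times\dots\times I_{t_n}$ of \emph{block
intervals}, indexed like the B-splines. We put $R_{\bv t}=\emptyset$ if $\bv t\in\ZZ^n$ is out of range,
and write $\bd_k$ for the $k$-th unit vector. Let $r$ be an integer such that, for all levels and
directions in use,
\[
  r\ge \text{degree}+\text{largest interior multiplicity}.
\]
Thus $r=p+1$ for degree $p$ and simple knots, and $r=2p$ is always allowed. The following facts are
immediate from the supports given above. Consecutive block intervals intersect. When the index grows by
one, each endpoint stays fixed or moves right by one knot span. A block interval has at most $r$ knot
spans, and two block intervals that intersect have indices at most $r$ apart.

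\begin{defn}\label{def:adm}
A mesh is \emph{admissible of class} $m\ge2$ if every interior $0$-form B-spline of level $\ell$ whose
support overlaps $\Omega_{\ell+m}$ is supported in $\Omega_{\ell+1}$. For $m=\infty$ nothing is required.
\end{defn}

This is the strict form of $\mathcal H$-admissibility, see \cite{Bracco2018}. The support of any B-spline
lies in that of an interior $0$-form of the same level. Hence, in every space of the complex, the
hierarchical basis functions that are non-zero on an active element come from at most $m$ consecutive
levels. The same holds after truncation.

\section{Exact Meshes}\label{sec:exact}

In this section we fix a level $\ell$ and a union $D$ of elements of level $\ell$, which plays the role
of $\Omega_{\ell+1}$. Elements and blocks are of level $\ell$. An element is \emph{refined} if it lies in
$D$ and \emph{unrefined} otherwise. As in \cite{Evans2020}, the cohomology is studied one level at a
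time, through the complex
\[
  \VV(D)=\BB_\ell+\BB_{\ell+1}(D).
\]
A form in $\BB_{\ell+1}$ belongs to $\VV(D)$ if and only if it agrees with some form in $\BB_\ell$ on all
unrefined elements. The first two subsections are preparatory: they describe the defects in the form
needed for the repair.

\subsection{Jumps}

Here $n$ is arbitrary. For elements $a,b$, let $[a,b]$ be the smallest box containing both. Their
\emph{gap} in a given direction is the closed interval between their projections. It is a point if the
projections are adjacent, and is empty if they coincide. We call $a,b$ \emph{linked} if some $0$-form
B-spline of level $\ell$ is non-zero on both, and \emph{tightly linked} if one of level $\ell+1$ is.

\begin{lem}\label{lem:gap}
Two elements are linked (tightly linked) if and only if none of their gaps contains the support of a
univariate B-spline $B^1_i$ of level $\ell$ (level $\ell+1$).
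\end{lem}
\begin{proof}
It suffices to consider one direction with a non-empty gap. Let $\xi_i,\dots,\xi_j$ be the knots in the
gap. If $j-i\ge p$, the gap contains $\supp B^1_i$, and no B-spline of degree $p$ reaches across it,
because its open support contains at most $p$ knots. If $j-i<p$, no $B^1$ fits in the gap, and
$B^0_{i-1}$ reaches across it.
\end{proof}

\begin{defn}\label{def:jump}
A \emph{jump function} of $D$ assigns a number $J(a,b)$ to each ordered pair of linked unrefined
elements, in such a way that:
\begin{enumerate}
\item[(J1)] $J(a,c)=J(a,b)+J(b,c)$ if one $0$-form B-spline of level $\ell$ is non-zero on $a$, $b$ and
$c$;
\item[(J2)] $J(a,b)=0$ if $a,b$ are tightly linked, or if a boundary $0$-form B-spline of level $\ell$ is
non-zero on both.
\end{enumerate}
\end{defn}

When $D$ is enlarged, a jump function restricts to a jump function. The next proof compares local
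B-spline coefficients on different elements, an idea used in \cite{Mokris2014} to study completeness.

\begin{lem}\label{lem:jump}
The space $\coh^1(\VV(D))$ is isomorphic to the space of jump functions of $D$. Moreover, if $\Omega_1$
has a non-zero jump function at level $0$, then the mesh is not exact, whatever
$\Omega_2,\Omega_3,\dots$ are.
\end{lem}
\begin{proof}
Let $Z=\{\phi\in\BB^0_{\ell+1}:\grad\phi\in\VV^1(D)\}$. Since $\BB_{\ell+1}$ is exact,
$\coh^1(\VV(D))\cong Z/\VV^0(D)$. Write $B_{\bv i}$ for the $0$-form B-splines of level $\ell$, boundary
ones included.

Let $\phi\in Z$, so that $\grad\phi$ agrees with some $g\in\BB^1_\ell$ on the unrefined elements. On such
an element $e$, the function $\phi$ is then a polynomial of the degrees of level $\ell$, and
\begin{equation}\label{eq:local}
  \phi|_e=\sum_{\bv i}\lambda_{\bv i}(e)B_{\bv i}|_e
\end{equation}
uniquely, the sum running over the B-splines that are non-zero on $e$. The boundary condition gives
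$\lambda_{\bv i}(e)=0$ for boundary B-splines. By \eqref{eq:der}, the difference
$\lambda_{\bv i}(e)-\lambda_{\bv i-\bd_k}(e)$ is a coefficient of $g$, so it does not depend on $e$. The
B-splines that are non-zero on two linked elements $a,b$ form a box of indices. Hence
$J(a,b)=\lambda_{\bv i}(b)-\lambda_{\bv i}(a)$ does not depend on $\bv i$, and (J1) and the second half of
(J2) follow.

Let $u$ be a spline of level $\ell$, without boundary conditions, whose coefficients are
$\lambda_{\bv i}(a)$ on $a$ and $\lambda_{\bv i}(b)-J(a,b)$ on $b$. Then $\phi-u$ is a spline of level
$\ell+1$ equal to $0$ on $a$ and to $J(a,b)$ on $b$. If a B-spline of level $\ell+1$ is non-zero on both
elements, its coefficient equals both constants. So $J$ is a jump function. It vanishes exactly when the
$\lambda_{\bv i}(e)$ do not depend on $e$, that is, when $\phi\in\VV^0(D)$.

Conversely, let $J$ be a jump function. For each $B_{\bv i}$ that is non-zero on some unrefined element,
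fix one such element $e_{\bv i}$ and put $\lambda_{\bv i}(e)=J(e_{\bv i},e)$. Then
$\lambda_{\bv i}(b)-\lambda_{\bv i}(a)=J(a,b)$, and $\lambda_{\bv i}=0$ for boundary B-splines. Expand the
right-hand side of \eqref{eq:local} at level $\ell+1$. The coefficient of a B-spline $\beta$ that is
non-zero on $e$ involves only the parents of $\beta$, whose supports contain $\supp\beta$. By (J2) it
does not depend on $e$. It vanishes if $\beta$ is a boundary B-spline, since then so are all its parents.
Thus some $\phi\in\BB^0_{\ell+1}$ satisfies \eqref{eq:local} on every unrefined element. The differences
$\lambda_{\bv i}(e)-\lambda_{\bv i-\bd_k}(e)$ do not depend on $e$ and vanish for boundary $1$-forms, so
$\phi\in Z$.

Finally, let $\ell=0$ and $J\ne0$. Then $\grad\phi\in\HH^1_L$. Every function in $\HH^0_L$ agrees outside
$\Omega_1$ with a spline of level $0$, and $\phi$ does not. Hence $\coh^1(\HH_L)\neq0$.
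\end{proof}

\subsection{Necks}

From now until Section~\ref{sec:high} we take $n=2$. Two elements are \emph{close} if neither of their
gaps contains a block interval. By Lemma~\ref{lem:gap}, linked elements are close.

\begin{defn}[Necks]\label{def:neck}
A \emph{wide neck} of $D$ is a pair $\{a,b\}$ of unrefined elements which are close but not tightly
linked, and such that all other elements of $[a,b]$ are refined. A \emph{neck} is a wide neck whose
elements are linked.
\end{defn}

Necks will turn out to govern exactness, and wide necks the problematic pairs of \cite{Cabanas2025}. The
rectangle of a wide neck contains a third element, because touching elements are tightly linked.
Reflecting the axes if necessary, we always assume that $a$ lies weakly to the left of $b$ and weakly
above it.

\begin{lem}\label{lem:types}
Let $\{a,b\}$ be a wide neck of $D$. A block $R\subseteq D$ that overlaps $[a,b]$ is of one of two types:
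\begin{itemize}
\item \emph{lower}: it overlaps the column of $a$ and the row of $b$, and lies below $a$ and to the left
of $b$;
\item \emph{upper}: it overlaps the row of $a$ and the column of $b$, and lies to the right of $a$ and
above $b$.
\end{itemize}
In particular, if such a block exists, then $a$ and $b$ are in different rows and different columns.
\end{lem}
\begin{proof}
The sides of $R$ do not fit in the gaps, so $R$ overlaps one of the two columns and one of the two rows.
It contains neither $a$ nor $b$, which leaves the two stated cases.
\end{proof}

Let $\mathrm{NW}(a)$ be the set of elements weakly to the left of and weakly above $a$, and
$\mathrm{SE}(b)$ the set of those weakly to the right of and weakly below $b$.

\begin{lem}\label{lem:sep}
Let $D$ be a union of blocks, $\{a,b\}$ a neck, and $\sigma\supseteq a\cup b$ the closed support of a
$0$-form B-spline of level $\ell$. Then every unrefined element of $\sigma$ belongs to $\mathrm{NW}(a)$
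or to $\mathrm{SE}(b)$. Consequently, an element belongs to at most four necks.
\end{lem}
\begin{proof}
Let $e\subseteq\sigma$ belong to neither set. Then $e$ is strictly below $a$ and strictly to the left of
$b$, or strictly to the right of $a$ and strictly above $b$. By symmetry, assume the former. If
$e\subseteq[a,b]$, it is refined. Otherwise project $e$ onto $[a,b]$, coordinate by coordinate. The
resulting element $e'$ differs from $a$ and $b$, and lies in the column of $a$ or in the row of $b$. So a
block $R\subseteq D$ containing $e'$ is lower.

If $e$ is not strictly to the left of $a$, it is in the column of $e'$. If it is, then $R$ still overlaps
its column, since otherwise the horizontal side of $R$ would fit in the gap between the linked elements
$e$ and $b$. In the same way $R$ overlaps the row of $e$. Hence $e\subseteq R$ is refined.

If $\{a,b\}$ and $\{a,b'\}$ are necks with $b,b'$ in the same quadrant of $a$, one support $\sigma$
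contains all three elements. Then $b'\in\mathrm{SE}(b)$ and $b\in\mathrm{SE}(b')$, so $b=b'$.
\end{proof}

\begin{lem}\label{lem:onto}
If $D$ is a union of blocks, then $\coh^2(\VV(D))=0$.
\end{lem}
\begin{proof}
Call two $2$-forms equivalent if their difference lies in $\curl\BB^1_{\ell+1}(D)$. By \eqref{eq:der}, for
a rectangle $R\subseteq D$ all forms of unit integral in $\BB^2_{\ell+1}(R)$ are equivalent. As $\BB_\ell$
is exact, it suffices to show that each volume-form B-spline $\beta\in\BB^2_{\ell+1}(D)$ is equivalent to
one of level $\ell$.

Let $X\times Y\subseteq D$ be a maximal rectangle of elements containing $\supp\beta$. We are done if it
contains the support of a volume form of level $\ell$. Otherwise one side, say $X$, contains the support
of no $B^1_i$ of level $\ell$. Then $X$ does not start at $0$, so by maximality an unrefined element $a$
is adjacent to the left side of the rectangle. Let $X'\times Y'\subseteq D$ be a block containing the
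right neighbour of $a$. The intervals $X$ and $X'$ have the same left endpoint, and
$X'\not\subseteq X$, so $X\subseteq X'$. Therefore $X\times(Y\cup Y')$ is a rectangle in $D$. Within it,
$\beta$ is equivalent to a B-spline supported in $X\times Y'$. Within $X'\times Y'$, this B-spline is
equivalent to a volume form of level $\ell$.
\end{proof}

The following count agrees with the observation in \cite{Cabanas2025} that each problematic intersection
in their examples contributes one spurious field.

\begin{prop}\label{prop:count}
Under Assumption~\ref{ass:blocks}, $\coh^2(\HH_L)=0$, and $\dim\coh^1(\HH_L)$ is the total number of necks
of the domains $\Omega_{\ell+1}$, each taken at level $\ell$. In particular, the mesh is exact if and only
if it has no necks, and then every $\HH_\ell$ is exact.
\end{prop}
\begin{proof}
We first show that a jump function of $D=\Omega_{\ell+1}$ can be prescribed freely on the necks, and is
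determined by these values. Suppose that $J$ vanishes on all necks, and let $a,b$ be linked and
unrefined. If $[a,b]$ contains a third unrefined element $e$, then $J(a,b)=J(a,e)+J(e,b)$, and both new
rectangles are smaller. Otherwise the pair is tightly linked or a neck. By induction, $J=0$.

Given a neck $\{a,b\}$, put $J(a',b')=-J(b',a')=1$ for linked unrefined $a'\in\mathrm{NW}(a)$ and
$b'\in\mathrm{SE}(b)$, and $J=0$ on all other pairs. For such $a',b'$ we have $[a',b']\supseteq[a,b]$. So
they are not tightly linked and share no row or column, which gives (J2), and they form no neck other
than $\{a,b\}$. On a support that does not contain both $a$ and $b$ we have $J=0$. On a support that
does, Lemma~\ref{lem:sep} shows that $J$ is the difference of two values of the indicator function of
$\mathrm{SE}(b)$. This gives (J1). We call $J$ \emph{the jump function of the neck}.

By Lemmas~\ref{lem:jump} and~\ref{lem:onto}, the cohomology of $\VV(D)$ is concentrated in degree one,
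where its dimension is the number of necks. Since $\BB_\ell$ is exact and
$\BB_\ell(D)\subseteq\HH_\ell\subseteq\BB_\ell$, the same is true of
\[
  \VV(D)/\BB_\ell\cong\BB_{\ell+1}(D)/\BB_\ell(D)\cong\HH_{\ell+1}/\HH_\ell .
\]
The long exact sequence and induction on $\ell$ finish the proof.
\end{proof}

We now compare with \cite{Cabanas2025}, where blocks are supports of $0$-forms. A \emph{shortest chain}
between $R_{\bv i},R_{\bv j}\subseteq D$ is a sequence of blocks in $D$ whose indices go from $\bv i$ to
$\bv j$ in $\sum_k|i_k-j_k|$ unit steps. The pair is \emph{problematic} if there is no such chain,
although $R_{\bv i}\cap R_{\bv j}$ is non-empty and one of its sides contains the support of a univariate
$B^1$ of level $\ell+1$.

\begin{prop}\label{prop:pairs}
Let the blocks be supports of $0$-forms, and let $D$ be a union of blocks. Then $D$ has a problematic
pair if and only if it has a wide neck.
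\end{prop}
\begin{proof}
Take a problematic pair with $\sum_k|i_k-j_k|$ minimal, and reflect so that $\bv i\le\bv j$. A step from
$\bv i$ towards $\bv j$ does not shrink the intersection with $R_{\bv j}$, so by minimality it leads to a
block that is not contained in $D$. If $\bv i$ and $\bv j$ agreed in one coordinate, that block would lie
in $R_{\bv i}\cup R_{\bv j}$. Hence $i_1<j_1$ and $i_2<j_2$. There are an unrefined element
$a\subseteq R_{\bv i+\bd_2}$, above $R_{\bv i}$ and to the left of $R_{\bv j}$, and an unrefined element
$b\subseteq R_{\bv i+\bd_1}$, to the right of $R_{\bv i}$ and below $R_{\bv j}$. They are close, since a
block interval in the $k$-th gap would have an index strictly between $i_k$ and $i_k+1$. Any other
unrefined element of $[a,b]$ is in one of these two positions relative to the blocks, and can replace $a$
or $b$. So we may assume that there is none. The gaps contain the sides of $R_{\bv i}\cap R_{\bv j}$, so
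$a,b$ are not tightly linked and form a wide neck.

Conversely, let $\{a,b\}$ be a wide neck. Let $R_{\bv s},R_{\bv t}\subseteq D$ be lower blocks with
$s_1\ge t_1$ and $s_2\le t_2$. An element of $R_{(s_1,t_2)}$ lies in $R_{\bv t}$ if it is weakly to the
left of $a$, in $R_{\bv s}$ if it is weakly below $b$, and in the product of the gaps otherwise. So
$R_{(s_1,t_2)}$ is again a lower block in $D$, and there is a lower block $R\subseteq D$ whose two indices
are both greatest. The element below $a$ and the element to the left of $b$ lie in lower blocks. Hence
$R$ reaches the bottom of $a$ and the left side of $b$, and contains the product $G$ of the gaps.
Likewise, some upper block $R'\subseteq D$ contains $G$. Every block of a shortest chain from $R$ to $R'$
would contain $G$, hence overlap $[a,b]$, and be lower or upper. But a lower and an upper block differ in
both indices. There is thus no shortest chain, and the pair is problematic by Lemma~\ref{lem:gap}.
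\end{proof}

\subsection{Pinwheels}

A neck disappears when one of its two elements is refined. The difficulty is to do so without creating
another one.

\begin{defn}
An enlargement $D'\supseteq D$ is \emph{safe} if every wide neck of $D'$ is a wide neck of $D$.
\end{defn}

A safe enlargement creates no necks either, since being linked does not depend on $D$. A succession of
safe enlargements is safe.

\begin{lem}[Isolated blocks]\label{lem:iso}
If a block $R$ is disjoint from $D$, then $D\cup R$ is a safe enlargement.
\end{lem}
\begin{proof}
Let $\{a,b\}$ be a wide neck of $D\cup R$. The union of the other elements of $[a,b]$ is connected, so it
lies in $D$ or in $R$. It cannot lie in $R$: by Lemma~\ref{lem:types} it would contain the two remaining
corners of $[a,b]$, and a rectangle containing these contains $a$. So $\{a,b\}$ is a wide neck of $D$.
\end{proof}

The next lemma is the key to all our positive results.

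\begin{lem}[Hidden corners]\label{lem:slide}
Let $T\subset\ZZ^2$ be finite. Suppose that for every $\bv t\in T$ with $R_{\bv t}\not\subseteq D$ there is
a direction $k$ such that both $\bv t+\bd_k$ and $\bv t-\bd_k$ belong to $T$. Then
$D'=D\cup\bigcup_{\bv t\in T}R_{\bv t}$ is a safe enlargement.
\end{lem}
\begin{proof}
Suppose that $\{a,b\}$ is a wide neck of $D'$ but not of $D$. Then some element $e\subseteq[a,b]$ is not
in $D$, but lies in a block $R_{\bv t}$ with $\bv t\in T$. By symmetry we may assume that this block is
lower. Among the lower blocks with index in $T$ that contain $e$, choose $R_{\bv t}$ with $t_1+t_2$
maximal. Since $R_{\bv t}\not\subseteq D$, we have $\bv t+\bd_k\in T$ for some $k$. We treat $k=1$. The
case $k=2$ is the same, with rows in place of columns and with $a$ and $b$ exchanged.

The block $R_{\bv t}$ lies to the left of $b$, so it does not reach the right side of $\Omega$, and
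$R'=R_{\bv t+\bd_1}$ is non-empty. The block $R'$ has the same rows as $R_{\bv t}$, including that of $b$.
It intersects $R_{\bv t}$ and does not contain $b$, so it also lies to the left of $b$. It extends at
least as far to the right as $R_{\bv t}$, and its horizontal side does not fit in the gap, so it overlaps
the column of $a$. Thus $R'$ is a lower block containing $R_{\bv t}\cap[a,b]$, and hence $e$. This
contradicts the choice of $\bv t$.
\end{proof}

An L-chain fails the hypothesis of Lemma~\ref{lem:slide} at its corner. A rectangle of indices would need
four refined blocks that are exactly aligned. The following shape, shown in Figure~\ref{fig:pin}, needs no
alignment.

\begin{defn}[Pinwheel]\label{def:pin}
The \emph{targets} of $\bv z\in\ZZ^2$ are
\[
  \bv z+(r,3r),\qquad \bv z+(3r,-r),\qquad \bv z+(-r,-3r),\qquad \bv z+(-3r,r).
\]
Let $\bv N,\bv E,\bv S,\bv W\in\ZZ^2$, the \emph{anchors}, differ from the respective targets by at most
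$r$ in each coordinate. The \emph{pinwheel} with these anchors consists of the integer points of the
\emph{hub} $[S_1,N_1]\times[E_2,W_2]$ and of the four \emph{arms}
\[
  \{N_1\}\times[W_2,N_2],\qquad [N_1,E_1]\times\{E_2\},\qquad
  \{S_1\}\times[S_2,E_2],\qquad [W_1,S_1]\times\{W_2\}.
\]
\end{defn}

The targets are chosen so that
\begin{equation}\label{eq:order}
  W_1\le z_1-2r\le S_1\le z_1\le N_1\le z_1+2r\le E_1,\qquad
  S_2\le z_2-2r\le E_2\le z_2\le W_2\le z_2+2r\le N_2 .
\end{equation}
In particular, the hub contains $\bv z$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.5]
  \fill[gray!30] (-0.7,-1.3) rectangle (1.4,0.8);
  \draw[dashed] (0,2) rectangle (2,4);
  \draw[dashed] (2,-2) rectangle (4,0);
  \draw[dashed] (-2,-4) rectangle (0,-2);
  \draw[dashed] (-4,0) rectangle (-2,2);
  \draw[very thick] (1.4,-1.3)--(1.4,3.2);
  \draw[very thick] (-0.7,-1.3)--(2.8,-1.3);
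  \draw[very thick] (-0.7,0.8)--(-0.7,-3.3);
  \draw[very thick] (1.4,0.8)--(-3.1,0.8);
  \fill (1.4,3.2) circle (0.15) node[left] {$\bv N$};
  \fill (2.8,-1.3) circle (0.15) node[above] {$\bv E$};
  \fill (-0.7,-3.3) circle (0.15) node[left] {$\bv S$};
  \fill (-3.1,0.8) circle (0.15) node[above] {$\bv W$};
  \fill (0,0) circle (0.1) node[right] {$\bv z$};
\end{tikzpicture}
\caption{A pinwheel in index space. Each anchor may lie anywhere in its dashed square.}
\label{fig:pin}
\end{figure}

\begin{lem}\label{lem:pin}
Let $T$ be a pinwheel around $\bv z$, with $R_{\bv z}\ne\emptyset$, and suppose that the four possibly
empty blocks of its anchors lie in $D$. Then adding the blocks of $T$ to $D$ is safe. These blocks cover
at most $33r^2$ elements, and their indices differ from $\bv z$ by at most $4r$ in each coordinate.
\end{lem}
\begin{proof}
A point of $T$ that is neither an anchor nor a corner of the hub has two opposite neighbours in $T$.
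Consider the corner $(N_1,W_2)$, and suppose that it is not an anchor. Its upper neighbour then lies on
the first arm. If $E_2<W_2$, its lower neighbour lies in the hub. If $E_2=W_2$, its right neighbour lies
on the second arm, and its left neighbour is in $T$ because $W_1<N_1$. The other corners follow by
rotation, so Lemma~\ref{lem:slide} applies.

Let $x=N_1-S_1\le4r$ and $y=W_2-E_2\le4r$. The blocks of the hub cover at most $(x+r)(y+r)$ elements. The
arms have at most $(8r-x)+(8r-y)$ steps in total, and each step adds at most $r$ elements. The sum is
$xy+17r^2\le33r^2$.
\end{proof}

\section{Algorithms}\label{sec:alg}

Algorithm~\ref{alg:repair} repairs one level. It lists the necks once and covers each of them with a
pinwheel. An anchor is a refined block near the target if there is one, and otherwise the block at the
target itself. The algorithm may also be run with wide necks in place of necks; we call this the
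\emph{wide version}.

\begin{algorithm}[ht]
\caption{\texttt{repair}}\label{alg:repair}
\begin{algorithmic}[1]
\Require A union $D$ of blocks of level $\ell$.
\Ensure A union of blocks that contains $D$ and has no necks.
\ForAll{necks $\{a,b\}$ of the input}
  \If{$a$ and $b$ are both still unrefined}
    \State choose $\bv z$ with $a\subseteq R_{\bv z}$
    \ForAll{targets $\bv y$ of $\bv z$}
      \If{$R_{\bv y}\cap D=\emptyset$}
        \State $D\gets D\cup R_{\bv y}$, and take $\bv y$ as the anchor
      \Else
        \State take as the anchor the index of a block contained in $D$ that meets $R_{\bv y}$
      \EndIf
    \EndFor
    \State add to $D$ the blocks of the pinwheel with these anchors
  \EndIf
\EndFor
\State \Return $D$
\end{algorithmic}
\end{algorithm}

\begin{prop}\label{prop:repair}
If $D$ has $\nu$ necks, Algorithm~\ref{alg:repair} adds at most $33r^2\nu$ elements and returns a union of
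blocks without necks. The same holds for wide necks in the wide version.
\end{prop}
\begin{proof}
The set $D$ remains a union of blocks, and blocks that meet have indices at most $r$ apart. So the anchors
exist and satisfy Definition~\ref{def:pin}. A target out of range has an empty block and is its own
anchor. By Lemmas~\ref{lem:iso} and~\ref{lem:pin} every enlargement is safe, so a neck of the output would
be a neck of the input. But one element of each such neck has been refined. All added blocks belong to at
most $\nu$ pinwheels.
\end{proof}

Algorithm~\ref{alg:main} treats the levels from fine to coarse, as in \cite{Cabanas2025}. Its input is a
mesh and a set of \emph{marked blocks}. A marked block $R$ of level $\lev R$ is required to contain an
active element of that level.

\begin{algorithm}[ht]
\caption{Local exact refinement}\label{alg:main}
\begin{algorithmic}[1]
\Require Domains $\Omega_0,\dots,\Omega_L$, marked blocks, a class $2\le m\le\infty$.
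\Ensure Domains $\Omega^*_0=\Omega,\Omega^*_1,\dots,\Omega^*_{L+1}$; all finer domains are empty.
\For{$\ell=L,\dots,0$}
  \State $D\gets$ the union of $\Omega_{\ell+1}$ and the marked blocks of level $\ell$\label{ln:mark}
  \State for each element of level $\ell$ that overlaps $\Omega^*_{\ell+2}$ and is not in $D$, add a block
  containing it\label{ln:nest}
  \State if $m<\infty$, add each closed support of an interior $0$-form of level $\ell$ that overlaps
  $\Omega^*_{\ell+m}$\label{ln:adm}
  \State $\Omega^*_{\ell+1}\gets\texttt{repair}(D)$\label{ln:rep}
\EndFor
\end{algorithmic}
\end{algorithm}

We call the levels \emph{dyadic} if each grid arises from the previous one by bisecting all knot spans.
In that case we rescale the axes piecewise linearly so that the elements of level $\ell$ are squares of
side $2^{-\ell}$, and we measure distances in the maximum norm.

\begin{thm}\label{thm:main}
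Let $n=2$, and let the input of Algorithm~\ref{alg:main} satisfy Assumption~\ref{ass:blocks} and be
admissible of class $m$. Then the output is a refinement of the input in which every marked block is
refined. It satisfies Assumption~\ref{ass:blocks}, is admissible of class $m$, and is exact. If the blocks
are supports of $0$-forms and the wide version is used, it has no problematic pairs.

If the levels are dyadic, the following also hold.
\begin{enumerate}
\item[(a)] \emph{Locality.} Let the input be exact or, in the wide version, free of wide necks. Then every
point of a newly refined element of level $\ell$ lies within distance $14r\,2^{-\ell}$ of a marked block
of level at least $\ell$.
\item[(b)] \emph{Linear complexity.} Let $\mesh$ be obtained from the tensor-product mesh $\mesh_0$ by any
number of calls, and let $\mathcal M$ be the list of all blocks marked in these calls. Then
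\[
  \#\mesh-\#\mesh_0\le 6\,(90r+1)^2\,\#\mathcal M .
\]
\end{enumerate}
\end{thm}
\begin{proof}
Only unions of blocks are added. Line~\ref{ln:nest} makes the domains nested and line~\ref{ln:adm} makes
them admissible. By Proposition~\ref{prop:repair}, $\Omega^*_{\ell+1}$ has no necks, or no wide necks in
the wide version, and it is not changed afterwards. Propositions~\ref{prop:count} and~\ref{prop:pairs}
give the first part.

We prove (a) by downward induction on $\ell$. Let $h=2^{-\ell}$, and let $A_\ell$ be the union of the
newly refined elements of level $\ell$. A block added in line~\ref{ln:nest} meets $A_{\ell+1}$, because
the input is nested. A support added in line~\ref{ln:adm} lies in $\Omega_{\ell+1}$ or meets
$A_{\ell+m-1}$, because the input is admissible. These sets have diameter at most $rh$. So, before
line~\ref{ln:rep}, all new points of $D$ lie within $7rh+rh=8rh$ of a marked block of level at least
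$\ell$.

A pair $\{a,b\}$ treated by \texttt{repair} was not a neck of $\Omega_{\ell+1}$, or not a wide neck in the
wide version. Hence $[a,b]$ contains a new element of $D$. The gaps of a close pair have fewer than $r$
knot spans, so this element is within $rh$ of $a$. By Lemma~\ref{lem:pin}, each point covered by the
pinwheel is within $5rh$ of each point of $a$. The total is $8rh+rh+5rh=14rh$.

Part (b) follows from (a) by a version of the counting argument of Binev, Dahmen and DeVore
\cite{Binev2004}, which was carried over to hierarchical splines in \cite{Buffa2016}. For $R\in\mathcal M$
put $w(R)=2^{-\lev R}$, and fix a point $x_R$ in an element of $R$ of level $\lev R$ that was active when
$R$ was marked. If $\lev R\ge1$, the parent of that element was refined in an earlier call. By (a), this
call had a marked block $R'$ with
\begin{equation}\label{eq:pred}
  \lev R'\ge\lev R-1,\qquad \|x_R-x_{R'}\|\le28r\,w(R)+r\,w(R')\le30r\,w(R).
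\end{equation}
Let $Q$ be a refined element of level $\ell$, with centre $x_Q$. By (a), some $R_0\in\mathcal M$ of level
at least $\ell$ has $\|x_Q-x_{R_0}\|\le15r2^{-\ell}$. Form $R_{j+1}=R_j'$, and stop as soon as
$w(R_0)+\dots+w(R_j)\ge2^{-\ell}$. Levels drop by at most one per step, so this happens at the latest when
level $\ell$ is reached. The blocks obtained come from distinct calls and have level at least $\ell$. By
\eqref{eq:pred}, their points $x_{R_j}$ lie within $45r2^{-\ell}$ of $x_Q$. Thus
\[
  1\le\sum\big\{2^{\ell-\lev R}:\ R\in\mathcal M,\ \lev R\ge\ell,\ \|x_Q-x_R\|\le45r2^{-\ell}\big\}.
\]
Sum over all refined elements $Q$. A given $R$ occurs for at most $(90r+1)^2$ elements of each level
$\ell\le\lev R$, so at most $2(90r+1)^2\#\mathcal M$ elements are refined. Each refinement increases the
number of active elements by three.
\end{proof}

By Proposition~\ref{prop:pairs}, the hypothesis of (a) in the wide version with $0$-form blocks is exactly
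that of the main theorem of \cite{Cabanas2025}. The constants do not depend on the number of levels or on
$m$. For simple knots the order $r^2$ in (b) is optimal, because refining one block away from the boundary
already adds at least $3p^2$ elements.

\begin{rem}\label{rem:lchain}
The repair adds nothing on a level without necks. Before building a pinwheel, one may also try any single
block containing $a$ or $b$, such as the corner of an L-chain, and accept it if a local check shows that
it is safe. All the bounds above remain valid. Pinwheels are then used only where the simpler choice would
pass the defect on.
\end{rem}

\section{Minimal refinements}\label{sec:min}

We now compare with the smallest possible repair. In the examples of this section and the next, the degree
is $p\ge2$ in all directions, the knots are uniform and simple, and each level arises by dividing every
knot span into $q$ equal parts. We identify the elements of level $0$ with points of $\ZZ^n$. By
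Lemma~\ref{lem:gap},
\begin{equation}\label{eq:uniform}
  a,b\ \text{are linked}\iff\|a-b\|\le p,\qquad
  a,b\ \text{are tightly linked}\iff\|a-b\|\le s:=\lceil p/q\rceil .
\end{equation}
In this section $n=2$ and $q=2$. The lower bounds hold for all exact refinements, with any number of
levels and with or without Assumption~\ref{ass:blocks}.

\begin{prop}\label{prop:lower}
There is a two-level mesh satisfying Assumption~\ref{ass:blocks}, with a single neck, for which every
exact refinement refines at least $\lfloor p/2\rfloor^2$ further elements.
\end{prop}
\begin{proof}
Let $\Omega_1$ consist of two squares of $(p+1)^2$ elements, far from the boundary, which share a corner
region of $s\times s$ elements. The only neck is formed by the elements $a$ and $b=a+(s+1,-s-1)$ in the
two re-entrant corners. Let $k=p-s-1$. For $0\le u,v\le k$, the elements $a+(-u,v)$ and $b+(k-u,v-k)$ are
unrefined and at distance $p$, and the jump function of the neck equals $1$ on this pair. By
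Lemma~\ref{lem:jump}, an exact refinement refines an element of each of these
$(k+1)^2=\lfloor p/2\rfloor^2$ disjoint pairs.
\end{proof}

\begin{thm}\label{thm:np}
For each fixed $p\ge2$, it is NP-hard to decide whether a two-level mesh satisfying
Assumption~\ref{ass:blocks} can be made exact by refining at most a given number of elements. This holds
whether or not the result is required to satisfy Assumption~\ref{ass:blocks}.
\end{thm}
\begin{proof}
Vertex cover is NP-hard for planar graphs $G$ of maximum degree three \cite{Garey1977}. Such a graph can
be drawn in polynomial time on a grid of polynomial size, with its edges as internally disjoint grid paths
\cite{Tamassia1989}. Scale the drawing by $12$, so that each edge consists of straight segments of $12$
steps, and map its lattice points by $(i,j)\mapsto p(i+j,i-j)$. Consecutive points are now at distance
$p$, and all other pairs are at distance at least $2p$.

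In one segment of each edge, replace the three steps between the points numbered $4$ and $7$ by four
steps. Up to reflection the old steps are $(p,p)$, and the new ones are
\[
  (p,\lfloor p/2\rfloor),\quad(p,\lceil p/2\rceil),\quad(\lceil p/2\rceil,p),\quad(\lfloor p/2\rfloor,p).
\]
The three new points are at distance at least $4p$ from all points off that segment. Let $U$ be the
resulting set. Consecutive points of $U$ are at distance $p$ and all other pairs are farther apart. So the
linked pairs form a subdivision $G'$ of $G$ with an even number of new vertices on each edge. The vertex
cover number of $G'$ is that of $G$ plus half the number of new vertices. Place $U$ in a grid with a
margin of $3p$ elements.

We claim that, for every $U'\subseteq U$, the complement of $U'$ is a union of supports of $0$-forms. This
is clear in the margin, so let $e\notin U'$ lie in the bounding box of $U$. If $e$ is within $2p$ of one
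of the three new points of a segment, then all points of $U$ within $p$ of $e$ lie on that segment. They
are strictly monotone in both coordinates, so one of the four squares of side $p+1$ with corner element
$e$ avoids $U'$. Otherwise, $e$ is within $p-1$ of a point $c\in p\ZZ^2\setminus U'$: take $c=e$ if
$e\in p\ZZ^2$, and a point $p(i,j)$ with $i+j$ odd if not. The square of side $2p-1\ge p+1$ centred at $c$
contains $e$ and avoids $U'$. This proves the claim.

By \eqref{eq:uniform}, and since $G'$ has no triangles, the necks of the complement of $U'$ are the edges
of $G'$ with both ends in $U'$. Let $\Omega_1$ be the complement of $U$. By Lemma~\ref{lem:jump}, applied
to the jump functions of the necks, every exact refinement refines a vertex cover of $G'$. Conversely, by
the claim and Proposition~\ref{prop:count}, refining a vertex cover gives an exact mesh that satisfies
Assumption~\ref{ass:blocks}.
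\end{proof}

We return to arbitrary knots. For a union $D$ of blocks, let $\opt(D)$ be the least number of elements
whose addition gives a union of blocks without necks. For a two-level mesh, this is the cost of the best
exact refinement under Assumption~\ref{ass:blocks}. By Lemma~\ref{lem:sep}, $\opt(D)\ge\nu/4$ if $D$ has
$\nu$ necks, so Algorithm~\ref{alg:repair} is within a factor $132r^2$ of the optimum. Because pinwheels
can mend the seams between local solutions, the shifting technique of Hochbaum and Maass
\cite{Hochbaum1985} reduces this factor to $1+\varepsilon$.

\begin{thm}\label{thm:ptas}
Fix $r$ and $\varepsilon>0$. Given a union $D$ of blocks and its $\nu$ necks, one can find in $O(\nu)$
operations a union of blocks without necks that contains $D$ and has at most $(1+\varepsilon)\opt(D)$
additional elements.
\end{thm}
\begin{proof}
Number the elements by points of $\ZZ^2$. Tile $\ZZ^2$ by squares of side $\kappa>4r$, shifted by $(j,j)$
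with $0\le j<\kappa$. Call an element \emph{marginal} if it lies within $2r$ of a tile other than its own.
Each element is marginal for at most $8r$ shifts. By Lemma~\ref{lem:sep}, for any union of blocks, an
element lies in the rectangles of at most $16r^2$ necks. Put $\Lambda=33r^2\cdot16r^2$, and give weight
$1+\Lambda$ to marginal elements and weight $1$ to all others.

For each tile $\tau$, choose a set $A_\tau$ of unrefined elements within distance $r$ of $\tau$, of least
weight, such that $D\cup A_\tau$ is a union of blocks with no neck whose rectangle lies in $\tau$. This
set is empty unless $\tau$ contains a neck of $D$. For the at most $\nu$ other tiles it is found by an
exhaustive search of bounded size. Then apply Algorithm~\ref{alg:repair} to
$D'=D\cup\bigcup_\tau A_\tau$, and keep the best result over all shifts.

Let $A^*$ be an optimal set of elements, and let $\mu$ of them be marginal. For each element of
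$A^*\cap\tau$ choose a block in $D\cup A^*$ containing it. The elements of $A^*$ in these blocks form a
competitor for $A_\tau$, because they agree with $A^*$ on $\tau$. A marginal element occurs in at most
four of these competitors, and any other element in at most one. So the total weight of the sets $A_\tau$
is at most $\opt(D)+4(1+\Lambda)\mu$.

Consider a neck of $D'$. If its rectangle contained a non-marginal element, it would lie in one tile
$\tau$, farther than $r$ from all others, and it would be a neck of $D\cup A_\tau$. This is excluded, so
all elements of the rectangle are marginal. Either one of them belongs to some $A_\tau$, or the pair is a
neck of $D$ and one of its two elements belongs to $A^*$. The cost of repairing necks of the first kind is
covered by the extra weights $\Lambda$. There are at most $4\mu$ necks of the second kind. Hence the
number of added elements is at most
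\[
  \opt(D)+\big(4+4\Lambda+132r^2\big)\mu .
\]
For some shift $\mu\le8r\opt(D)/\kappa$, and it remains to choose $\kappa$ large in terms of $r$ and
$\varepsilon$.
\end{proof}

\section{Higher dimensions}\label{sec:high}

We now show that Theorem~\ref{thm:main}(a) has no counterpart for $n\ge3$. We use two-level meshes with
the uniform knots of Section~\ref{sec:min}. Such a mesh is described by its set $U\subset\ZZ^n$ of
unrefined elements, and we take as the grid the bounding box of $U$ with a margin of $p+1$ elements. Blocks
are supports of $0$-forms, which is the stronger form of Assumption~\ref{ass:blocks}.

Let $\nerve_\rho(U)$ be the simplicial complex whose simplices are the subsets of $U$ of diameter at most
$\rho$. If every point of $U$ within $\rho$ of $e$ is also within $\rho$ of another point $e'\in U$, then
the link of $e$ is a cone, and deleting $e$ does not change the homotopy type. We say that $e'$
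\emph{dominates} $e$. The exactness of our examples is checked by the usual \v Cech argument.

\begin{lem}\label{lem:nerve}
If the inclusion $\nerve_s(U)\subseteq\nerve_p(U)$ induces an isomorphism in real cohomology, then the
mesh is exact.
\end{lem}
\begin{proof}
For $\ell=0,1$, the quotient $C_\ell=\BB_\ell/\BB_\ell(\Omega_1)$ has as a basis the B-splines that are
non-zero on some element of $U$. For $\emptyset\ne F\subseteq U$, let $C_\ell(F)$ be the quotient complex
whose basis consists of those that are non-zero on every element of $F$. By \eqref{eq:der}, it is zero or
a tensor product of cochain complexes of paths. The second case occurs exactly when $F$ is a simplex of
$\nerve_p(U)$ for $\ell=0$, or of $\nerve_s(U)$ for $\ell=1$. Its cohomology is then $\RR$ in degree zero,
spanned by the sum of its $0$-forms. The \v Cech sequence
\[
  0\to C_\ell\to\bigoplus_{\#F=1}C_\ell(F)\to\bigoplus_{\#F=2}C_\ell(F)\to\cdots
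\]
is exact, as one checks for each B-spline separately. So $C_0$ and $C_1$ have the cohomology of
$\nerve_p(U)$ and $\nerve_s(U)$, respectively. The inclusion $\BB_0\subseteq\BB_1$ induces maps
$C_0(F)\to C_1(F)$ that preserve the generators, by the partition of unity. Hence $C_0\to C_1$ induces the
restriction map in cohomology, which is an isomorphism. This map of complexes is injective, with cokernel
$\BB_1/\HH_1$. The cokernel is therefore acyclic, and $\HH_1$ is exact because $\BB_1$ is.
\end{proof}

\begin{thm}\label{thm:hairpin}
Let $n\ge3$, $p\ge2$ and $q=2$. For every $K\ge1$ there are an exact two-level mesh with at most $C(n,p)K$
elements, satisfying Assumption~\ref{ass:blocks}, and one marked block, such that every exact refinement
in which this block is refined also refines at least $K$ further elements.
\end{thm}
\begin{proof}
In the coordinates beyond the third, $U$ is confined to the value $0$. In the first three it consists of
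the plate $\{0,\dots,p\}^2\times\{0\}$ and the two wires
\[
  A=\{(0,0,k):1\le k\le K\},\qquad A'=\{(p,p,k):1\le k\le K\}.
\]
Its complement is the union of the slabs outside the bounding box and of the two boxes
\[
  \{x_1\ge1,\ x_2\le p-1,\ x_3\ge1\},\qquad\{x_1\le p-1,\ x_2\ge1,\ x_3\ge1\}.
\]
All their sides have at least $p+1$ elements, so Assumption~\ref{ass:blocks} holds. For any $\rho\ge1$, a
highest wire element is dominated by the element below it. Deleting such elements reduces $U$ to the plate,
which reduces to a point in the same way. So $\nerve_s(U)$ and $\nerve_p(U)$ are contractible, and the
mesh is exact by Lemma~\ref{lem:nerve}.

Mark a block with $-p\le x_3\le0$ that contains the plate. Only the wires remain unrefined, and their
distance is $p>s$. The difference of two values of the indicator function of $A'$ is therefore a jump
function. It is non-zero on each of the $K$ disjoint linked pairs $(0,0,k)$, $(p,p,k)$. By
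Lemma~\ref{lem:jump}, an exact refinement refines an element of each pair.
\end{proof}

\begin{rem}
The same argument applies in the plane to the row $\{0,\dots,p\}\times\{0\}$ with a wire at each end. That
mesh is exact but violates Assumption~\ref{ass:blocks}. So the assumption cannot be dropped from
Theorem~\ref{thm:main}(a).
\end{rem}

The mesh of Theorem~\ref{thm:hairpin} is exact for a global reason: the wires are joined at one end. One
might hope that a local hypothesis on the input, such as the absence of problematic pairs, restores
locality. For general nested knot vectors it does not.

\begin{thm}\label{thm:woodpile}
Let $n\ge3$ and $\lceil p/q\rceil<\lfloor p/2\rfloor$, for instance $(p,q)=(4,4)$ or $(6,3)$. For every $K$
there are an exact two-level mesh satisfying Assumption~\ref{ass:blocks}, and one marked block, with the
following properties.
\begin{enumerate}
\item[(a)] Any two blocks in $\Omega_1$ that intersect are joined by a shortest chain.
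\item[(b)] Every exact refinement in which the marked block is refined also refines at least $K$ further
elements.
\end{enumerate}
\end{thm}
\begin{proof}
Put $\alpha=\lceil p/2\rceil+1$, so that $2\alpha\ge p+2$, $s<\alpha$ and $\alpha+s\le p$. We define a set
$P\subset\ZZ^3$ made of lines and rungs. For even $k$, the layer $x_3=k\alpha$ contains the lines in the
first direction with $x_2\equiv k\alpha/2\pmod{2\alpha}$. For odd $k$, it contains the lines in the second
direction with $x_1\equiv(k-1)\alpha/2\pmod{2\alpha}$. Wherever two lines of consecutive layers cross in
projection, we join them by a vertical rung. Along each line, upward and downward rungs alternate at
distance $\alpha$. Let $U=(P\cap[-\Gamma,\Gamma]^3)\times\{0\}^{n-3}$, with $\Gamma$ large. We view $U$ as
a graph whose edges are the unit steps.

A box of diameter less than $2\alpha$ meets at most two layers, at most one line in each layer, and at
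most one rung between any two consecutive layers. If it meets two lines, it contains the rung between
them. If it meets a rung and a layer at the end of that rung, it contains their junction. This gives the
following property.
\begin{enumerate}
\item[(T)] The intersection of $U$ with a box of diameter at most $p+1$ is empty, or it is a tree in which
every path is monotone in each coordinate.
\end{enumerate}

\emph{The input.} Each point of $\ZZ^3\setminus P$ has $|x_3-k\alpha|<\alpha$ and projects strictly
between two neighbouring lines of layer $k$, for some $k$. Such a region avoids $P$, and its cross-section
is a square of side $2\alpha-1\ge p+1$. So Assumption~\ref{ass:blocks} holds. In a tree as in (T), a leaf
is dominated by its neighbour. Thus, for each box $\sigma$ of diameter at most $p$, the complexes
$\nerve_s(U\cap\sigma)$ and $\nerve_p(U\cap\sigma)$ are both empty or both contractible. They cover
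$\nerve_s(U)$ and $\nerve_p(U)$, and their intersections correspond to intersections of boxes. By the
Mayer--Vietoris sequence and induction on the number of boxes, Lemma~\ref{lem:nerve} applies. The mesh is
exact.

\emph{Proof of (a).} We extend the blocks at the boundary to full cubes in $\ZZ^n$, which still avoid $U$.
Take a counterexample $R,R'$ at minimal index distance. After translation and reflection,
$R=\{0,\dots,p\}^n$ and $R'=R+\bv j$ with $0\le j_k\le p+1$. Let $\Delta=\{k:j_k>0\}$. By minimality, for
each $k\in\Delta$ the cube $R+\bd_k$ contains a point $a^k\in U$. Its $k$-th coordinate is $p+1$, and the
others lie in $\{0,\dots,p\}$.

If $\#\Delta=1$, then $a^k\in R'$, which is impossible. If $\Delta=\{k,k'\}$, the monotone path from $a^k$
to $a^{k'}$ avoids $R$ and $R'$. So exactly one of the coordinates $k,k'$ equals $p+1$ at each of its
points. A unit step cannot change which one it is, a contradiction. If $\#\Delta\ge3$, the paths between
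three of the points $a^k$ have a common point, by (T). Its coordinates are the medians of theirs, so it
lies in $R$, again a contradiction.

\emph{Proof of (b).} Mark a block that contains all points within distance $s$ of the origin. Let
$U^*\subseteq U$ be the set of elements of level $0$ left unrefined by an exact refinement in which this
block is refined. Call an edge of $U$ \emph{bridged} if it lies on the monotone path between two tightly
linked points of $U^*$. An edge at the origin is not bridged.

For an oriented edge $f$ and linked $a,b\in U^*$, let $J_f(a,b)\in\{0,\pm1\}$ count, with sign, the
passages through $f$ of the monotone path from $a$ to $b$. By (T), $J_f$ satisfies (J1). If $f$ is not
bridged, it also satisfies (J2), and then $J_f=0$ by Lemma~\ref{lem:jump}. Hence \emph{every edge on the
monotone path between two linked points of $U^*$ is bridged}.

Let $f$ be an unbridged edge farther than $2p$ from the boundary of $[-\Gamma,\Gamma]^3$. It lies on a
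unique path formed by a rung and by the $\alpha$ edges that leave each end of the rung in the positive
direction of its line. Let $f_1,f_2$ be the next edges on these two lines, and suppose that both are
bridged. The bridging paths are monotone and have diameter at most $s<\alpha$, so they end before the
following junction. Each of the two lines therefore carries a point of $U^*$, on the positive side of the
rung, at distance between $\alpha+1$ and $\alpha+s\le p$ from it. These two points are linked, and their
monotone path contains $f$. This is a contradiction, so $f_1$ or $f_2$ is unbridged.

Both edges are within $\alpha+1$ of $f$, and $x_1+x_2$ is larger at their midpoints than at that of $f$.
Starting at the origin, we obtain a sequence of distinct unbridged edges, with bounded steps, that ends
within $2p$ of the boundary of the cube. An unbridged edge has an end in $U\setminus U^*$, and a point is
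the end of at most three edges. So $\#(U\setminus U^*)$ grows at least linearly with $\Gamma$.
\end{proof}

\section{Conclusions}\label{sec:concl}

In two dimensions, the exactness of the hierarchical B-spline de Rham complex can be restored locally,
starting from any unions of supports of $0$-forms or of volume forms. The repair needs no recursion, is
compatible with admissibility, and has linear complexity with the optimal dependence on the degree. On one
level its cost can be brought arbitrarily close to the minimum, whose exact computation is NP-hard. In
three or more dimensions no algorithm can repair all exact meshes locally, which supports the use of a
priori restrictions such as those of \cite{Dijkstra2026}.

Several questions remain. We have not optimized the constants and we report no computations; in practice
we would use pinwheels as in Remark~\ref{rem:lchain}. Theorem~\ref{thm:ptas} concerns one level, and we do
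not know whether the minimum over arbitrarily many levels can be approximated equally well.
Theorem~\ref{thm:woodpile} does not cover $q=2$, so local repair might still be possible for dyadic
three-dimensional meshes that satisfy a suitable local condition. Finally, our results concern exactness
only, and make no claim about bounded commuting projections.

\end{document}
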